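\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\PR}{\mathrm{PR}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\ii}{\mathrm i}
\newcommand{\av}[1]{\langle #1\rangle}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}

\title{\bf The law of the planarity radius\\ in uniform quadrangulations of growing genus}
\author{Claude}
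\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.} Louf proved that the planarity radius of a uniform bipartite quadrangulation whose genus is proportional to its size is at least logarithmic. We find the optimal constant in this theorem, we show that the fluctuations are bounded, and we compute their law. The same formula holds as soon as the genus tends to infinity, at any speed. We also describe the topology of the ball around the root at the scale where it stops being planar.

\section{Introduction}

\paragraph{Maps of fixed genus} A map is a graph drawn on a surface, which it cuts into discs. In a uniform quadrangulation with $n$ faces and fixed genus, distances are of order $n^{1/4}$ and the rescaled map converges to a Brownian surface (see \cite{BM22} and the references therein). Seen from a typical point, the topology only shows up at this scale. On the torus, Guitter \cite{Gui10} computed the limit law of the length of the shortest non-contractible loop through a uniform vertex.

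\paragraph{High genus maps} When the genus is proportional to the size, the geometry becomes hyperbolic. Budzinski and Louf \cite{BL21,BL22} identified the local limits, which are planar. For triangulations, the diameter \cite{BCL23} and the separating systole \cite{Lou25} are of logarithmic order, and Lions \cite{Lio26} recently proved that the typical distance divided by $\log n$ converges to an explicit constant.

\paragraph{The planarity radius} The \emph{planarity radius} $\PR(q)$ of a rooted quadrangulation $q$ is the largest $r$ for which every cycle of the ball $B_r(q)$ around the root is contractible in $q$. It is the discrete counterpart of the injectivity radius. Let $q_{n,g}$ be a uniform rooted bipartite quadrangulation with $n$ faces and genus $g$. The main theorem of Louf \cite{Lou20} states that if $g/n\to\theta\in(0,1/2)$, then $\PR(q_{n,g})\geq a_\theta\log n$ whp\footnote{that is, with probability tending to $1$.} for some constant $a_\theta>0$. As far as we know, the optimal constant was not known.

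\paragraph{Our results} In the whole paper, $(n,g)$ runs through an arbitrary sequence with $g\to\infty$ and $2g\leq n$ (the second condition only says that $q_{n,g}$ exists). The number of vertices of $q_{n,g}$ is $v=n+2-2g$. Define $\kappa>0$ and $\Lambda$ by
\begin{equation}\label{eq_kappa}
\frac{\kappa\,(1+2\cosh\kappa)}{(2+\cosh\kappa)\sinh\kappa}=\frac vn,
\qquad
\Lambda=\frac{2n\,(1-e^{-\kappa})^2(1-e^{-2\kappa})^2}{2+\cosh\kappa}.
\end{equation}

\begin{thm}\label{thm_radius}
We have
\[\sup_{r\geq1}\left|\P\big(\PR(q_{n,g})\geq r\big)-\int_0^\infty\exp\Big(-x-\frac{e^{2\kappa r}}{\Lambda}\,x^2\Big)dx\right|\longrightarrow0.\]
\end{thm}

Here is what this says in the three main regimes, with $\cE,\cE'$ independent exponential variables of mean $1$.
\begin{itemize}
\item If $g/n\to\theta\in(0,1/2)$, then $\PR(q_{n,g})-\frac{\log n}{2\kappa}$ is tight. In particular
\[\frac{\PR(q_{n,g})}{\log n}\longrightarrow\frac1{2\kappa_\theta}\quad\text{in probability},\]
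where $\kappa_\theta$ solves \eqref{eq_kappa} with $1-2\theta$ in place of $v/n$.
\item If $g=o(n)$, then $\kappa\sim(90g/n)^{1/4}$, and $\kappa\,\PR(q_{n,g})-\frac12\log(240g)$ converges in law to $\frac12\log\cE'-\log\cE$.
\item If $v=n^{\gamma+o(1)}$ with $\gamma<1$, then $\PR(q_{n,g})=\lfloor\frac{\gamma}{2-2\gamma}\rfloor$ whp, provided that $\frac\gamma{2-2\gamma}$ is not a positive integer.
\end{itemize}

A ball can contain a non-contractible cycle and still have genus $0$. Our second result describes how the topology appears. Let $\gen(B_r)$ be the genus of the ball and let $\rk(B_r)$ be the number of independent homology classes of the surface that it carries. A \emph{chord diagram} with $k$ chords is a pairing of the sides of a rooted $2k$-gon. Its genus is that of the oriented surface obtained by gluing paired sides (and is $0$ if $k=0$).

\begin{thm}\label{thm_topology}
Let $r=r_n\geq1$ satisfy $e^{2\kappa r}/\Lambda\to\mu\in(0,\infty)$. Then the pair $(\rk(B_r(q_{n,g})),\gen(B_r(q_{n,g})))$ converges in law to $(\mathbf k,\mathbf h)$, where, given $\cE$, the variable $\mathbf k$ is Poisson with mean $\mu\cE^2$, and $\mathbf h$ is the genus of a uniform chord diagram with $\mathbf k$ chords.
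\end{thm}

\begin{cor}\label{cor_planar}
Assume that $\limsup g/n<1/2$ and set $\mu_r=e^{2\kappa r}/\Lambda$. Uniformly in $r\geq1$,
\[\P\big(B_r(q_{n,g})\text{ has genus }0\big)=\int_0^\infty e^{-x-\mu_rx^2}\sum_{k\geq0}\frac{(2\mu_rx^2)^k}{k!\,(k+1)!}\,dx+o(1).\]
\end{cor}

The proofs start from an exact formula, which reduces the problem to the study of the degree of the root. Let $M_{g,1}(y)$ be the generating function of rooted bipartite quadrangulations of genus $g$, with a weight $t$ per face and $y$ per edge incident to the root vertex.

\begin{prop}\label{prop_exact}
For all $g\geq1$ and $r\geq1$, the generating function of rooted bipartite quadrangulations of genus $g$ with $\PR\geq r$ is
\[G_r=\frac{K(y_r)}{t\,y_r}\,M_{g,1}(y_r),\]
where $y_r$ and $K$ are the explicit series \eqref{eq_y} and \eqref{eq_K}, which do not depend on $g$.
\end{prop}

The right-hand side is governed by very large root degrees (of order $\sqrt n$ when $\theta<1/2$). We show that at this scale Tutte's equations have a limit, and that the limit equations have a unique bounded solution, which is Gaussian.

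\paragraph{Structure of the paper} Definitions are gathered in Section~\ref{sec_def}, and Section~\ref{sec_disc} contains comments and open questions. Proposition~\ref{prop_exact} is proved in Section~\ref{sec_exact} and the enumerative estimates in Section~\ref{sec_enum}. Sections~\ref{sec_radius} and~\ref{sec_topology} contain the proofs of Theorems~\ref{thm_radius} and~\ref{thm_topology}.

\section{Definitions}\label{sec_def}

Maps are connected and drawn on closed oriented surfaces. Quadrangulations are bipartite, with black and white vertices. They are rooted at an edge, whose white end is the \emph{root vertex}. We write $Q(N,h)$ for the number of quadrangulations with $N$ faces and genus $h$.

The \emph{ball} $B_r(q)$ consists of the vertices at distance at most $r$ from the root vertex, the edges between them, and the faces bounded by these edges only. Its genus $\gen(B_r)$ is the genus of a regular neighbourhood. If $\cS$ is the surface of $q$, then $\rk(B_r)$ is the dimension of the image of $H_1(B_r,\mathbb R)$ in $H_1(\cS,\mathbb R)$. Recall that $2\,\gen(B_r)$ is the rank of the intersection form restricted to this image.

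A map is \emph{labelled} if its vertices carry integers that differ by at most $1$ along each edge, and \emph{well-labelled} if moreover the smallest label is $1$. The \emph{core} of a unicellular (one-face) map of positive genus is what remains after vertices of degree $1$ have been erased repeatedly. The complement of the core is an open disc, and the map is recovered by grafting a plane tree in each corner of the core.

\paragraph{Generating functions} The variable $t$ is often implicit. We set
\[\delta=t\frac{d}{dt},\qquad Q_h=\sum_NQ(N,h)t^N,\qquad \tQ_h=\sum_{N\geq1}\frac{Q(N,h)}Nt^N,\qquad W_h=(2\delta+1)Q_h.\]
For $m\geq1$ and $p=(p_1,\dots,p_m)$, we write $|p|=\sum p_a$. Let $M_{h,m}[p]$ count, with a weight $t$ per edge, the general maps of genus $h$ with $m$ numbered marked corners lying at distinct vertices of degrees $p_1,\dots,p_m$. Let
\[M_{h,m}(x_1,\dots,x_m)=\sum_pM_{h,m}[p]\,x_1^{p_1}\cdots x_m^{p_m}.\]
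The map without edges is counted in $M_{0,1}$. Tutte's bijection turns general maps into quadrangulations, edges into faces and vertices into white vertices of the same degree. Hence this definition agrees with the one in the introduction, and $M_{h,1}(1)=Q_h$.

\paragraph{Explicit series} For $0<t<1/12$, let
\[\eps=\sqrt{1-12t},\quad w=\frac{1-\eps}6,\quad R=\frac1{1-3w},\quad u=tR^2,\quad D=(1-2w)\eps,\quad b=\frac t{\sqrt D},\]
and define $\kappa=\kappa(t)>0$ and $z=e^{-\kappa}$ by $4+2\cosh\kappa=1/w$. Then $w=tR$, $1/u=z+1+1/z$ and $\sqrt D=2w\sinh\kappa$. For real $s>-1$, let
\begin{equation}\label{eq_y}
\rho_s=\frac{z^s(1-z)(1-z^2)}{(1-z^{s+1})(1-z^{s+2})},\qquad R_s=R(1-\rho_s),\qquad y_s=\frac1{1-tR_s}.
\end{equation}
Thus $y_0=1$ and $y_\infty=1/(1-w)$. Let also
\begin{equation}\label{eq_K}
K(y)=\Big(1-\frac y{y_\infty}\Big)S(y),\qquad S(y)=\sqrt{(1-wy)^2-4w(1-2w)y^2}.
\end{equation}
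We have $K(1)=t$ and $S(y_\infty)=y_\infty\sqrt D$. The function $K$ is analytic and does not vanish for $|y|<y_\infty$. Finally, let
\[\beta=4b\kappa,\qquad\alpha=1-\beta,\qquad A=\frac\alpha{2b}.\]
Then $\beta=\kappa/\psi(\kappa)$ and $A=2(\psi(\kappa)-\kappa)$, where
\[\psi(\kappa)=\frac{(2+\cosh\kappa)\sinh\kappa}{1+2\cosh\kappa},\qquad\psi'(\kappa)=1+\frac{2(\cosh\kappa-1)^2(\cosh\kappa+1)}{(1+2\cosh\kappa)^2}.\]
Since $\psi$ is strictly convex, $\beta$ has a negative derivative in $\kappa$. It goes from $1$ to $0$, so \eqref{eq_kappa} has a unique solution. Direct differentiation gives
\begin{equation}\label{eq_der}
\delta w=\frac t\eps,\qquad\delta\log u=\frac1\eps,\qquad\delta\kappa=-\frac{1-3w}{\eps\sqrt D},\qquad\delta\log A=-\frac1\alpha.
\end{equation}

We write $X\lesssim Y$ for $X\leq CY$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. The positive constants $c,C$ only depend on parameters that are declared fixed. As $\kappa\to0$ we have $\eps\sim\kappa^2/6$, $\alpha\sim\kappa^4/45$ and $A^2\sim\frac{384}{25}\eps^5$. Looking also at $\kappa\to\infty$, we get, uniformly in $t$,
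\begin{equation}\label{eq_orders}
t\asymp w\asymp z,\quad\eps\asymp\min(\kappa,1)^2,\quad\alpha\asymp\eps^2,\quad\beta\asymp\delta\beta\asymp(1+\kappa)w,\quad A\asymp\frac{\eps^{5/2}}w.
\end{equation}

\section{Discussion and conjectures}\label{sec_disc}

\paragraph{A birthday paradox} Theorems~\ref{thm_radius} and~\ref{thm_topology} have a simple heuristic reading. The boundary of the ball of radius $r$ has a length proportional to $\cE e^{\kappa r}$, and any two of its points are glued with probability of order $1/n$. The number of gluings is then Poisson with a mean proportional to $\cE^2e^{2\kappa r}/n$, and their positions are uniform. For Weil--Petersson random hyperbolic surfaces, a logarithmic lower bound on the injectivity radius at a typical point is due to Mirzakhani \cite{Mir13}.

\paragraph{Borrowed ideas} Guitter \cite{Gui10} observed that shortest non-contractible loops can be read on the labels of the core. The mean inverse degree of the root was used to relate $t$ and $g/n$ in \cite{BL21}, and Lemma~\ref{lem_ode} is an exact form of that argument. Recurrences of Carrell--Chapuy type were used to compare consecutive genera in \cite{Lou20,Lou25}. We do not use the local limit or the bounded ratio lemma of \cite{BL22}.

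\paragraph{What is left open} When $g/n\to1/2$, the sequence $\mu_r$ can jump from $o(1)$ to a diverging value in one step. Theorem~\ref{thm_radius} covers this situation, but our proof of Corollary~\ref{cor_planar} does not. We expect the corollary to remain true.

One can also ask for the best possible centre. For large $r$, the integral in Theorem~\ref{thm_radius} is of order $\sqrt\Lambda\,e^{-\kappa r}$. Extrapolating this to probabilities of order $1/n$ suggests the following.

\begin{conj}
If $g/n\to\theta\in(0,1/2)$, the maximum of the planarity radius over all vertices of $q_{n,g}$ is $\big(\frac3{2\kappa_\theta}+o(1)\big)\log n$ whp.
\end{conj}

\section{Proof of Proposition~\ref{prop_exact}}\label{sec_exact}

The Marcus--Schaeffer bijection \cite{CMS09} sends a quadrangulation $q$ with $N$ faces to a well-labelled unicellular map $T$ with $N$ edges on the same surface, rooted at a corner labelled $1$. To recover $q$, one puts the root vertex in the face of $T$ and joins it to all the corners labelled $1$. Then one joins each corner labelled $i>1$ to its \emph{successor}, the next corner labelled $i-1$ around the face. The labels are the distances to the root vertex. By the \emph{core of $q$} we mean the core of $T$, with its labels.

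Given two corners $c,c'$ of the core at the same vertex, let $\gamma(c,c')$ be the loop that goes from the root vertex to $c$ and comes back from $c'$, inside the face of the core.

\begin{lem}\label{lem_core}
The image of $\pi_1(B_r(q))$ in $\pi_1(\cS)$ is generated by the loops $\gamma(c,c')$ at the core vertices of label at most $r$. Moreover, $\PR(q)\geq r$ if and only if all the labels of the core exceed $r$.
\end{lem}

\begin{proof}
A closed walk in $B_r$ meets the core only at vertices of label at most $r$, and stays in a disc between two such visits. Hence it is homotopic to a product of the loops above. Conversely, the chain of successors of a corner of label at most $r$ is a path to the root vertex in $B_r$. It enters and leaves each intermediate vertex through the same corner, so it can be pushed inside the face. Two such chains realise $\gamma(c,c')$.

It remains to see that $\gamma(c,c')$ is not contractible if $c\neq c'$. Otherwise this simple loop bounds a disc. The part of the core lying in this disc has at least one edge, and at most one vertex of degree $1$, so it contains a cycle. This cycle separates $\cS$, whereas the complement of the core is connected.
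\end{proof}

By \cite{BDG03}, for integers $i\geq1$, the series $R_i$ counts planted plane trees with positive labels and root label $i$, and $R$ counts the same trees without the positivity constraint. Moreover $R_0=0$ and
\begin{equation}\label{eq_R}
R_s=\frac1{1-t(R_{s-1}+R_s+R_{s+1})}.
\end{equation}
This is a rational identity in $z^s$, so it also holds for real $s>0$. We will differentiate it in $s$ (this one-parameter family of solutions is used in a similar spirit in \cite{BDG03b}). A prime denotes $\partial_s$.

\begin{lem}\label{lem_flow}
We have $y_s'=\kappa K(y_s)/\sqrt D$ for $s>-1$, and $4\int_0^1\frac{t}{K(y)}dy=\beta$.
\end{lem}

\begin{proof}
Let $\Gamma=\cosh((s+\frac32)\kappa)/\cosh(\kappa/2)$. Then \eqref{eq_y} reads $1/y_s=1-w+\eps/(\Gamma-1)$. Since $\eps/(1-2w)=\tanh^2(\kappa/2)$, we get
\[\frac{S(y_s)^2}{y_s^2}=D\,\frac{\Gamma^2-1+\tanh^2(\kappa/2)}{(\Gamma-1)^2}=\frac{D\,(\Gamma')^2}{\kappa^2(\Gamma-1)^2}.\]
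Hence $K(y_s)/y_s^2=\sqrt D\,\eps\Gamma'/(\kappa(\Gamma-1)^2)=-(\sqrt D/\kappa)(1/y_s)'$, which is the first claim. The second follows because $y_s$ goes from $0$ to $1$ when $s$ goes from $-1$ to $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_exact}]
Call \emph{bush} a sequence of trees with positive labels and root label $r$, each hanging from an extra edge. Bushes are counted by $y_r$. We first show that bushes with a marked corner labelled $1$ are counted by $K(y_r)/t$.

Let $R_i^\bullet$ count the trees of $R_i$ with a marked corner labelled $1$, where the root vertex has one more corner than it has children. These power series are characterised by
\[R_0^\bullet=0,\qquad R_i^\bullet=R_i^2\big(\mathbf 1_{i=1}+t(R_{i-1}^\bullet+R_i^\bullet+R_{i+1}^\bullet)\big)\quad(i\geq1).\]
For $i\geq1$, the quantity $R_i'/(tR_0')$ is rational in $z$ and regular at $0$, so it is a power series in $t$. By \eqref{eq_R} these series solve the system above, hence $R_i^\bullet=R_i'/(tR_0')$. Marked bushes are thus counted by $ty_r^2R_r^\bullet=y_r'/y_0'$, which equals $K(y_r)/t$ by Lemma~\ref{lem_flow}.

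Now let $\PR(q)\geq r$. By Lemma~\ref{lem_core}, the core lies in a connected component $H$ of the subgraph of $T$ spanned by the labels larger than $r$. The map $T$ is obtained from $H$ by grafting a bush in each corner labelled $r+1$, and one of these bushes contains the root corner. Root $H$ at the corresponding corner and subtract $r$ from its labels. We obtain an arbitrary well-labelled unicellular map of genus $g$ rooted at a corner labelled $1$. With a weight $y$ per corner labelled $1$, these are counted by $M_{g,1}(y)$, and the formula follows.
\end{proof}

\section{Enumerative estimates}\label{sec_enum}

The goal of this section is Proposition~\ref{prop_gauss}, which counts maps with several vertices of very large degree.

\subsection{Three known results}

The first one is Tutte's equation \cite{Tut68,WL72,BC86}. For $(h,m)\neq(0,1)$ and $J=(x_2,\dots,x_m)$, contracting the edge that follows the first marked corner gives
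\[M_{h,m}(y,J)=ty\,\frac{M_{h,m}(1,J)-yM_{h,m}(y,J)}{1-y}+2ty^2M_{0,1}(y)M_{h,m}(y,J)+ty^2E_{h,m}(y,J),\]
where
\begin{equation}\label{eq_E}
\begin{split}
E_{h,m}(y,J)={}&M_{h-1,m+1}(y,y,J)+\sum^{*}_{\substack{h_1+h_2=h\\J_1\sqcup J_2=J}}M_{h_1,\#J_1+1}(y,J_1)M_{h_2,\#J_2+1}(y,J_2)\\
&+\sum_{a=2}^m\sum_{p,p'\geq1}p'\,y^{p-2}x_a^{p'}\,[x^{p+p'-2}]M_{h,m-1}(x,J\setminus x_a),
\end{split}
\end{equation}
and the star excludes the terms containing $M_{0,1}$. The three terms of \eqref{eq_E} correspond to a non-separating loop, a separating loop, and an edge towards another marked vertex. Tutte's solution of the planar case reads $Q_0=R(1-u)$ and $(1-y)(1-2ty^2M_{0,1}(y))+ty^2=K(y)$. Therefore
\begin{equation}\label{eq_Tutte}
\frac{K(y)}{ty}\,M_{h,m}(y,J)=M_{h,m}(1,J)-y(y-1)E_{h,m}(y,J).
\end{equation}

The second one is the Carrell--Chapuy formula \cite{CC15}:
\begin{equation}\label{eq_CC0}
\begin{split}
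(N+1)Q(N,h)={}&4(2N-1)Q(N-1,h)+(2N-3)(N-1)(2N-1)Q(N-2,h-1)\\
&+3\sum_{\substack{N_1+N_2=N-2\\h_1+h_2=h}}(2N_1+1)(2N_2+1)Q(N_1,h_1)Q(N_2,h_2).
\end{split}
\end{equation}
Since $W_0=R^2$ and $1-8t-12t^2R^2=D$, for $h\geq1$ it can be written
\begin{equation}\label{eq_CC}
Q_h+DW_h=2t^2(\delta+1)(2\delta+3)W_{h-1}+6t^2\sum_{0<i<h}W_iW_{h-i}.
\end{equation}

The third one is the enumeration in fixed genus \cite{BC86}, together with the growth of the constants that appear in it \cite{BGR08}:
\begin{equation}\label{eq_BC}
Q(N,h)\underset{N\to\infty}\sim a_hN^{5(h-1)/2}12^N\quad\text{with }a_h>0,\qquad a_h=\Big(\frac{1440h}e\Big)^{-h/2}e^{o(h)}.
\end{equation}

\subsection{Technical lemmas}

In this subsection $t\in(0,1/12)$ is arbitrary, and all the bounds are uniform in $t$ and $h$.

\begin{lem}\label{lem_apriori}
For $(h,m)\neq(0,1)$ and $x_1,\dots,x_m\in[1,y_\infty)$,
\[M_{h,m}(x_1,\dots,x_m)\leq\Big(\prod_{a=1}^m\frac{tx_a}{K(x_a)}\Big)(2\delta)^{m-1}Q_h.\]
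Moreover $y_\infty(y_\infty-1)E_{h,1}(y_\infty)\leq Q_h$ for $h\geq1$.
\end{lem}

\begin{proof}
We argue by induction on $2h+m$. Take $J\in[1,y_\infty)^{m-1}$ with $M_{h,m}(1,J)<\infty$. By induction $y^2E_{h,m}(y,J)$ converges for $|y|<y_\infty$, where $1/K$ is analytic. By \eqref{eq_Tutte}, $M_{h,m}(y,J)$ converges there too, and for $y\geq1$ it is at most $\frac{ty}{K(y)}M_{h,m}(1,J)$. Starting from $M_{h,m}(1,\dots,1)\leq(2\delta)^{m-1}Q_h$ and raising the variables one at a time, we get the first claim. For the second one, note that the left-hand side of \eqref{eq_Tutte} is nonnegative and let $y\uparrow y_\infty$.
\end{proof}

For $h\geq2$, set
\[n_h=\frac{2h-2}\alpha,\qquad P_h=\sum_N\frac{N+2-2h}{4N}Q(N,h)t^N,\qquad\Err_h=4t\int_0^1\frac{y(1-y)}{K(y)}E_{h,1}(y)\,dy\geq0.\]

\begin{lem}\label{lem_ode}
For $h\geq2$ we have
\[4P_h=\beta Q_h+\Err_h\qquad\text{and}\qquad\delta\tQ_h=n_h\tQ_h+\Err_h/\alpha.\]
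Moreover, the ratios $\delta^{i+1}\tQ_h/\delta^i\tQ_h$ are nondecreasing in $i\geq0$ and at least $n_h$.
\end{lem}

\begin{proof}
The uniform law on quadrangulations is invariant under rerooting and under exchanging the colours. Hence the mean inverse degree of the root vertex is $\frac{N+2-2h}{4N}$, that is, $P_h=\int_0^1M_{h,1}(y)\frac{dy}y$. The first identity follows from \eqref{eq_Tutte} and Lemma~\ref{lem_flow}. It implies the second one, because $Q_h=\delta\tQ_h$ and $4P_h=\delta\tQ_h-(2h-2)\tQ_h$. The ratios are monotone by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{lem_small}
Fix $i\geq0$. For $h\geq1$, and also for $h=0$ if $i\geq2$,
\begin{equation}\label{eq_upper}
\delta^iQ_h\lesssim3^h(2h)!\,\eps^{-2i-2}A^{2-2h}.
\end{equation}
For $h\geq3$,
\begin{equation}\label{eq_ratio}
W_h\geq e^{-C/h}\,2h(2h-1)A^{-2}\,W_{h-1}.
\end{equation}
\end{lem}

\begin{proof}
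For $h\leq1$, \eqref{eq_upper} follows from \eqref{eq_BC} and $A^2\gtrsim\eps^5$. Let $h\geq2$. By Lemma~\ref{lem_ode} and \eqref{eq_der}, $A^{2h-2}\tQ_h$ is nondecreasing in $t$. By \eqref{eq_BC} and Stirling's formula, its limit at $1/12$ is
\[a_h\,\Gamma\Big(\frac{5(h-1)}2\Big)\Big(\frac{384}{25}\Big)^{h-1}=(2h)!\,e^{o(h)}.\]
Hence $\tQ_h\lesssim2^h(2h)!A^{2-2h}$. Any series $F$ with nonnegative coefficients satisfies
\begin{equation}\label{eq_moment}
\delta^iF(t)\leq i!\,s^{-i}F(te^s)\qquad(s>0).
\end{equation}
We apply this to $\delta^{i+1}\tQ_h$ with $s=c\eps^2/h$. Since $A(te^s)^{2-2h}\lesssim A(t)^{2-2h}$, we get \eqref{eq_upper}.

By Lemma~\ref{lem_ode}, $Q_h\leq W_h/(2n_h)\lesssim DW_h/h$ and $\delta^2W_{h-1}\geq n_{h-1}^2W_{h-1}$. So \eqref{eq_CC} gives $(1+C/h)W_h\geq4b^2n_{h-1}^2W_{h-1}=(2h-4)^2A^{-2}W_{h-1}$, which implies \eqref{eq_ratio}.
\end{proof}

\subsection{Tuning the parameter}

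From now on we assume that
\begin{equation}\label{eq_v}
v\geq n^{1/3}.
\end{equation}
The opposite case is elementary and is treated in Section~\ref{sec_proof1}. Let $\tau$ be defined by $\beta(\tau)=v/n$, or equivalently by $n_g(\tau)=n$. \textbf{When written without an argument, the quantities $\eps,w,z,\kappa,D,b,\alpha,\beta,A$ are now evaluated at $\tau$.} In particular $\kappa$ is the number defined in \eqref{eq_kappa}. We have $\Lambda=4nw(1-z)^2(1-z^2)^2$, and
\begin{equation}\label{eq_sizes}
g\asymp n\eps^2,\qquad\Lambda\asymp gw,\qquad g^{1/4}\lesssim\Lambda\lesssim g,\qquad\kappa\lesssim\log\Lambda.
\end{equation}
Indeed, the first two follow from \eqref{eq_orders}, and if $\kappa\geq1$ then $g\asymp n$ and \eqref{eq_v} gives $w\gtrsim n^{-3/4}$. We set
\[\eta=\frac1{(2nb)^2}=\Big(\frac A{2g-2}\Big)^2,\qquad\sigma^2=\frac{n\,\delta\beta(\tau)}\alpha\asymp\frac{(1+\kappa)\Lambda}{\eps^4}.\]
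Note that $\sigma=o(n)$. We will see that $\eta$ is the cost of removing a handle, and that $\sigma$ is the scale of the fluctuations of the size under the weight $\tau^N$.

\begin{lem}\label{lem_genus}
Fix $i,i',j\geq0$. At $t=\tau$ we have $Q_g\asymp n\tQ_g$,
\[\delta^iQ_{g-j}\lesssim n^i\eta^jQ_g\qquad\text{and}\qquad\sum_{1\leq h\leq(g-j)/2}\delta^iQ_h\,\delta^{i'}Q_{g-j-h}\lesssim\frac1g\,n^{i+i'+1}\eta^{j+1}Q_g.\]
If $i\geq2$, the term $h=0$ can be included in the sum.
\end{lem}

\begin{proof}
By \eqref{eq_BC}, $W_2(\tau)\gtrsim\tau^4\eps^{-9}$. Iterating \eqref{eq_ratio} gives $W_g(\tau)\gtrsim g^{-C}(2g)!\,\tau^2\eps^{-4}A^{2-2g}$. Comparing with \eqref{eq_upper} and using $1/\tau\lesssim g$, we obtain $W_g(\tau e^{c\eps^2})\leq C^gW_g(\tau)$. Let $\tau'=\tau e^{1/n}$. Since $s\mapsto\log W_g(\tau e^s)$ is convex and $g\asymp n\eps^2$, it follows that
\[W_g(\tau')\lesssim W_g(\tau)\qquad\text{and}\qquad\delta W_g(\tau)\lesssim nW_g(\tau).\]
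With the last part of Lemma~\ref{lem_ode}, this yields $W_g\asymp nQ_g\asymp n^2\tQ_g$ at $\tau$.

For $h\leq2g/3$, we now use \eqref{eq_moment}, then Lemma~\ref{lem_ode} and \eqref{eq_ratio} at $\tau'$, where $A(\tau')\leq A$:
\[\delta^iQ_{g-h}(\tau)\lesssim n^iQ_{g-h}(\tau')\lesssim n^{i-1}W_{g-h}(\tau')\lesssim n^iA^{2h}\frac{(2g-2h)!}{(2g)!}Q_g(\tau).\]
This proves the first bound. Together with \eqref{eq_upper}, it also bounds the term $h$ of the sum by a constant times
\[n^{i+i'+1}\eta^{j+1}Q_g(\tau)\cdot g^{1-i}\,3^h\binom{2g-2j}{2h}^{-1}.\]
This settles the term $h=0$. For $1\leq h\leq(g-j)/2$, the binomial coefficient is at least $(\frac{g-j}h)^{2h}\geq4^{h-1}(\frac{g-j}h)^2$, and the claim follows by summing.
\end{proof}

Let $\varphi_0=\eps^2\Lambda^{-0.45}$. We call \emph{the arc} the set of points $t=\tau e^{\ii\varphi}$ with $|\varphi|\leq\varphi_0$. Note that $\sigma\varphi_0\asymp\sqrt{1+\kappa}\,\Lambda^{0.05}$.

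On the arc, $\eps(t)^2=\eps^2+O(\varphi_0)$, so by \eqref{eq_der} we have $\kappa(t)=\kappa+O(\min(\kappa,1)\Lambda^{-0.45})$. Each of $w,\eps,z,1\pm z,D,b,\alpha,\beta,\delta\beta$ is an explicit function of $\kappa$ that does not vanish on $(0,\infty)$. It behaves like a power at $0$, and like a power times an exponential at infinity, so its logarithmic derivative is $O(1/\min(\kappa,1))$ in the complex neighbourhood that we consider. Hence each of these functions $f$ satisfies
\begin{equation}\label{eq_slow}
f(t)=f(\tau)\big(1+O(\Lambda^{-0.45})\big)\qquad\text{on the arc.}
\end{equation}
The identities of Lemma~\ref{lem_ode} extend to the arc by analyticity.

\begin{lem}\label{lem_llt}
For $F=Q_g$ and for $F=P_g$, uniformly in $|\varphi|\leq\varphi_0$,
\[e^{-\ii n\varphi}F(\tau e^{\ii\varphi})/F(\tau)=e^{-\sigma^2\varphi^2/2}+O(\Lambda^{-1/3}).\]
\end{lem}

\begin{proof}
We first bound $\Err_g$. For $t$ on the arc and $y\in[0,1]$ we have $|K(y)|\gtrsim1-y$, because $\mathrm{Re}\,w(t)>0$ and $|S(y)|\geq1/3$. Hence $|\Err_g(t)|\lesssim I$, where $I=\tau\int_0^1E_{g,1}(y)dy$ is evaluated at $\tau$.

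By Lemma~\ref{lem_genus}, the separating loops contribute $O(wn^2\eta\tQ_g(\tau)/g)=O(\tQ_g(\tau))$ to $I$. For the non-separating ones, we bound the integral of a monomial by the inverse degree of the first marked vertex, and the number of choices of the second corner by twice the number of edges. By \eqref{eq_CC0}, this gives
\[[t^{N-2}]\int_0^1M_{g-1,2}(y,y)\,dy\leq\frac{N+2-2g}2\,Q(N-2,g-1)\leq\frac{N+2-2g}{N^2}\,Q(N,g),\]
where only $N\geq2g$ matters. Thus $I\lesssim\tQ_g+\tau^{-1}\min(\tQ_g,P_g/g)$ at $\tau$. If $\kappa\leq1$, we get $I\lesssim\tQ_g(\tau)$. If $\kappa\geq1$, then $g\asymp n$ and $P_g\lesssim\kappa wn\tQ_g+I$ by Lemma~\ref{lem_ode}, so $I\lesssim\kappa\tQ_g(\tau)+I/\Lambda$. In both cases,
\begin{equation}\label{eq_err}
|\Err_g(t)|\lesssim(1+\kappa)\tQ_g(\tau)\qquad\text{on the arc.}
\end{equation}

Let $\chi(\varphi)=e^{-\ii n\varphi}\tQ_g(\tau e^{\ii\varphi})/\tQ_g(\tau)$, so that $|\chi|\leq1$. By \eqref{eq_slow}, $\delta n_g(t)=\sigma^2(1+O(\Lambda^{-0.45}))$ on the arc. Lemma~\ref{lem_ode} and \eqref{eq_err} then give
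\[\frac{d\chi}{d\varphi}=-\sigma^2\varphi\chi+O\big(\sigma^2\varphi_0\Lambda^{-0.45}+\eps^{-2}\log\Lambda\big).\]
Integrating from $0$, we obtain $\chi(\varphi)=e^{-\sigma^2\varphi^2/2}+O(\Lambda^{-0.35}\log\Lambda)$. Finally, by Lemma~\ref{lem_ode}, \eqref{eq_slow} and \eqref{eq_err}, both $Q_g(t)/n$ and $4P_g(t)/(\beta n)$ are equal to $\tQ_g(t)+O(\Lambda^{-0.45}\tQ_g(\tau))$.
\end{proof}

Instead of extracting the coefficient of $t^n$, we will first work with the smoothed version
\[\cL[F]=\frac1{2\pi}\int_{-\varphi_0}^{\varphi_0}\Big(1-\frac{|\varphi|}{\varphi_0}\Big)e^{-\ii n\varphi}F(\tau e^{\ii\varphi})\,d\varphi.\]
The Fej\'er kernel is nonnegative, so $\cL[F]\geq0$ if $F$ has nonnegative coefficients. By Lemma~\ref{lem_llt},
\begin{equation}\label{eq_LQ}
\cL[Q_g]\sim\frac{Q_g(\tau)}{\sigma\sqrt{2\pi}},\qquad\cL[P_g]\sim\frac{P_g(\tau)}{\sigma\sqrt{2\pi}}\sim\frac\beta4\cL[Q_g].
\end{equation}
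We set
\[\av F=\frac{\cL[F]}{\cL[Q_g]},\qquad\|F\|=\frac{\sup_{\text{arc}}|F|}{Q_g(\tau)},\]
and we say that $f$ is \emph{flat} if $f(t)=f(\tau)(1+O(\Lambda^{-0.4}))$ on the arc. We will use three rules, where $f$ is flat:
\begin{equation}\label{eq_rules}
|\av F|\lesssim\Lambda^{0.1}\|F\|,\qquad\av{fF}=f(\tau)\big(\av F+o(\|F\|)\big),\qquad\av{\delta F}=n\big(\av F+o(\|F\|)\big).
\end{equation}
The first one holds because $\sigma\varphi_0\lesssim\Lambda^{0.1}$, and it implies the second one. For the third one, an integration by parts gives $\av{\delta F}-n\av F=O(\sigma\|F\|)$.

\begin{lem}\label{lem_ratio}
For fixed $j\geq0$, we have $\av{Q_{g-j}}\sim\eta^j$.
\end{lem}

\begin{proof}
Apply $\av\cdot$ to \eqref{eq_CC} with $h=g-j$, and divide by $2nD\eta^j=8\tau^2n^3\eta^{j+1}$. By Lemma~\ref{lem_genus}, the term $Q_h$ and the sum then have norm $O(1/g)$, and the two other terms have bounded norm. By \eqref{eq_rules} we get $\eta^{-j}\av{Q_{g-j}}=\eta^{-j-1}\av{Q_{g-j-1}}+o(1)$.
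\end{proof}

\subsection{Vertices of large degree}

Let $L=(1-w)\sqrt{2n/w}$, so that $y_\infty(y_\infty-1)=2n/L^2$ at $\tau$. Note that $wL\gtrsim\sqrt\Lambda$ and $\eps L\gtrsim\sqrt\Lambda$. For $j,m\geq0$, set
\[Z_{j,m}=(bL)^m(2n)^{m-1}\eta^j,\quad\text{so that}\quad Z_{j,m}=2nbL\,Z_{j,m-1}\quad\text{and}\quad Z_{j+1,m+1}=L^2Z_{j,m-1}.\]
For $m\geq1$, let $\nu_{j,m}$ be the positive measure on $\mathbb R_+^m$ that gives the mass $\av{M_{g-j,m}[p]\,y_\infty^{|p|}}/Z_{j,m}$ to the point $p/L$. Here and below, $y_\infty=y_\infty(t)$ is a series in $t$, with nonnegative coefficients.

\begin{prop}\label{prop_gauss}
Fix $j\geq0$ and $m\geq1$. The measure $\nu_{j,m}$ converges vaguely to
\[e^{-(x_1+\dots+x_m)^2/2}\,dx_1\cdots dx_m,\]
and its Laplace transform converges to that of the limit on $(0,\infty)^m$.
\end{prop}

\begin{proof}
Write $Y(\lambda)=y_\infty e^{-\lambda/L}$. For $\lambda$ in a fixed compact subset of the right half-plane and $y=Y(\lambda)$, we have $S(y)^2=y_\infty^2D(t)+O(1/L)$. Hence, on the arc,
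\begin{equation}\label{eq_coeff}
\frac{K(y)}{ty}=\frac\lambda{bL}\big(1+O(\Lambda^{-0.45})\big),\qquad y(y-1)=\frac{2n}{L^2}\big(1+O(\Lambda^{-0.45})\big).
\end{equation}
Fix $\lambda_1,\dots,\lambda_m>0$. By Lemmas~\ref{lem_apriori} and~\ref{lem_genus},
\begin{equation}\label{eq_norm}
\|M_{g-j,m}(Y(\lambda_1),\dots,Y(\lambda_m))\|\lesssim Z_{j,m}.
\end{equation}
Since we can decrease the $\lambda_a$, this bound remains true if the term of index $p$ is multiplied by a fixed power of $|p|/L$.

\textbf{Step 1: the limit of Tutte's equation.} Let $\hat\nu_{j,m}$ be the Laplace transform of $\nu_{j,m}$, with the convention $\hat\nu_{j,0}=1$, and let $\lambda'=(\lambda_2,\dots,\lambda_m)$. We apply $\av\cdot$ to \eqref{eq_Tutte} with $h=g-j$, $y=Y(\lambda_1)$ and $x_a=Y(\lambda_a)$, and we divide by $2nZ_{j,m-1}$. We treat each term with \eqref{eq_rules}, \eqref{eq_coeff} and \eqref{eq_norm}.

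The left-hand side gives $\lambda_1\hat\nu_{j,m}(\lambda_1,\lambda')+o(1)$.

The term $M_{h,m}(1,J)$ gives $\hat\nu_{j,m-1}(\lambda')+o(1)$. For $m=1$ this is Lemma~\ref{lem_ratio}. For $m\geq2$, let $F=M_{h,m-1}(J)$, seen as a function of $t$ alone, and let $F^*$ be the same sum with an extra factor $|p|$. The first corner can be any corner away from the other marked vertices, so
\[M_{h,m}(1,J)=2\delta F-(1+2\delta\log y_\infty)F^*.\]
The last term has norm $O(LZ_{j,m-1}/\eps)=O(nZ_{j,m-1}/\sqrt\Lambda)$, and the claim follows.

It remains to evaluate $\av{E_{h,m}(y,J)}/Z_{j+1,m+1}$. The first term of \eqref{eq_E} gives $\hat\nu_{j+1,m+1}(\lambda_1,\lambda_1,\lambda')$. In the second term, we can assume by symmetry that $h_1\leq h_2$. If $(h_1,\#J_1)=(0,1)$, we use $E_{1,1}(y)=M_{0,2}(y,y)$ and Lemma~\ref{lem_apriori}, which give at $\tau$
\[M_{0,2}(y_\infty,y_\infty)\leq\frac{L^2}{2n}Q_1\lesssim\frac{L^2}g.\]
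So these products have norm $O(Z_{j+1,m+1}/g)$. By Lemmas~\ref{lem_apriori} and~\ref{lem_genus}, with $i=\#J_1$ and $i'=\#J_2$, the sum of all the other products satisfies the same bound. The second term is therefore negligible. In the third term, the sum over $p'$ with $p+p'$ fixed is a Riemann sum. Altogether,
\begin{equation}\label{eq_limit}
\begin{split}
\lambda_1\hat\nu_{j,m}(\lambda_1,\lambda')={}&\hat\nu_{j,m-1}(\lambda')-\hat\nu_{j+1,m+1}(\lambda_1,\lambda_1,\lambda')\\
&-\sum_{a=2}^m\int\phi_a(x)\prod_{a'\neq1,a}e^{-\lambda_{a'}x_{a'}}\;d\nu_{j,m-1}\big(x,(x_{a'})_{a'\neq1,a}\big)+o(1),
\end{split}
\end{equation}
where $0\leq\phi_a(x)\leq Ce^{-cx}$ and $\phi_a(x)\to\int_0^xse^{-\lambda_1(x-s)-\lambda_as}ds$ locally uniformly.

\textbf{Step 2: compactness.} By positivity, \eqref{eq_limit} gives $\lambda_1\hat\nu_{j,m}\leq\hat\nu_{j,m-1}+o(1)$, so all the Laplace transforms are bounded at each point. Along a subsequence, all the $\nu_{j,m}$ converge vaguely, and so do their integrals against continuous functions with exponential decay. The limits satisfy \eqref{eq_limit} without error term.

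Divide this equation by $\lambda_1$ and invert the Laplace transform. We see that the limit of $\nu_{j,m}$ is at most the product of the Lebesgue measure with the limit of $\nu_{j,m-1}$. Hence it has a density $f_{j,m}$ with values in $[0,1]$. With $x'=(x_2,\dots,x_m)$ and $f_{j,0}=1$, we have almost everywhere
\[f_{j,m}(x_1,x')=f_{j,m-1}(x')-\int_0^{x_1}\Big(\int_0^sf_{j+1,m+1}(s',s-s',x')\,ds'+\sum_{a=2}^mx_af_{j,m-1}(s+x_a,x'\setminus x_a)\Big)ds.\]

\textbf{Step 3: uniqueness.} The functions $e^{-|x|^2/2}$, where $|x|=\sum x_a$, solve this system. Let $d_{j,m}(x)=|f_{j,m}(x)-e^{-|x|^2/2}|$ and $\omega_l(s)=(s^2/2)^l/l!$. Assume that $d_{j,m}(x)\leq\omega_l(|x|)$ almost everywhere for all $j,m$, which is true for $l=0$. Then
\[d_{j,m}(x)\leq d_{j,m-1}(x')+\int_{|x'|}^{|x|}s\,\omega_l(s)\,ds=d_{j,m-1}(x')+\omega_{l+1}(|x|)-\omega_{l+1}(|x'|).\]
Since $d_{j,0}=0$, an induction on $m$ gives $d_{j,m}(x)\leq\omega_{l+1}(|x|)$. Letting $l\to\infty$, we get $d_{j,m}=0$.
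\end{proof}

\section{The law of the planarity radius}\label{sec_radius}

\subsection{Back to a fixed size}

The next lemma removes the smoothing. The idea is that the trees grafted on the core make the size fluctuate on a scale much larger than $1/\varphi_0$.

\begin{lem}\label{lem_transfer}
Let $\cA$ be a set of quadrangulations of genus $g$, defined by a condition on the labelled core that may depend on $n$. Let $G_\cA$ be its generating function. Then $\P(q_{n,g}\in\cA)=\av{G_\cA}+o(1)$.
\end{lem}

\begin{proof}
Since we can pass to the complement, it is enough to prove the lower bound. In this proof the $\rho_i$ are evaluated at $\tau$, and $R_\infty=R$, $\rho_\infty=0$.

\textbf{Step 1: smoothing.} Let $F$ be a sum of series of the form $F_0\prod_{a=1}^sR_{i_a}$, where $F_0$ has nonnegative coefficients, $s\geq n\eps/2$, $1\leq i_a\leq\infty$ and $\sum_a\rho_{i_a}\leq\log^2\Lambda$. We claim that
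\begin{equation}\label{eq_smooth}
\tau^n[t^n]F=\cL[F]+o(F(\tau)/\sigma).
\end{equation}
Let $t=\tau e^{\ii\varphi}$ with $|\varphi|\leq\pi$. Recall that $R(t)=2/(1+\eps(t))$, and write $|R(t)|/R(\tau)=e^{-\gamma}\geq1/3$. The series $R-R_i$ has nonnegative coefficients and $\rho_i\leq1/2$, so
\[\frac{|R_i(t)|}{R_i(\tau)}\leq\frac{e^{-\gamma}+\rho_i}{1-\rho_i}\leq e^{-\gamma+5\rho_i}.\]
We have $2(\mathrm{Re}\,\eps(t))^2\geq|\eps(t)|^2+\eps^2$ and $|\eps(t)|^4=\eps^4+24\tau(1-\cos\varphi)$. With $x=\sqrt w|\varphi|/\eps^2$, this gives
\[\gamma\gtrsim\mathrm{Re}\,\eps(t)-\eps\gtrsim\eps\min(x^2,\sqrt x).\]
Hence $s\gamma\gtrsim\sqrt\xi$ whenever $\xi:=\sqrt\Lambda|\varphi|/\eps^2\geq1$. It follows that $|F(t)|\leq F(\tau)e^{-c\sqrt\xi}$ for $\xi\geq C\log^4\Lambda$. By Cauchy's formula, the error in \eqref{eq_smooth} is at most
\[\int_{-\pi}^\pi\frac{|\varphi|}{\varphi_0}|F(\tau e^{\ii\varphi})|\,d\varphi\lesssim F(\tau)\,\eps^2\Lambda^{-0.55}\log^8\Lambda=o(F(\tau)/\sigma).\]

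\textbf{Step 2: the total number of maps.} By \cite{CMS09}, $P_g$ counts unrooted well-labelled unicellular maps $T$ of genus $g$, each weighted by $1/|\mathrm{Aut}(T)|$. Considering labels up to translation and decomposing along the core, we get $P_g=\sum_kc_ku^k$, where $k$ is the number of edges of the core and $c_k\geq0$. Step~1 applies to the sum over $k\geq n\eps/2$, since $u^k=t^kR^{2k}$. For $k<n\eps/2$, Lagrange inversion in $u=t(1+3u)^2$ gives
\[\frac{\tau^n[t^n]u^k}{u(\tau)^k}=\frac kn\,\P\big(\mathrm{Bin}(2n,3w)=n-k\big)\lesssim\frac1n=o(1/\sigma).\]
Indeed, the binomial law is unimodal and $n-k$ is at distance at least $n\eps/2$ from its mean $n-n\eps$. Hence $\tau^n[t^n]P_g\leq\cL[P_g]+o(P_g(\tau)/\sigma)$. As $[t^n]P_g=\beta Q(n,g)/4$, we deduce from \eqref{eq_LQ} that
\begin{equation}\label{eq_total}
\tau^nQ(n,g)\leq(1+o(1))\cL[Q_g].
\end{equation}

\textbf{Step 3: most cores are good.} For a labelled core, let $X$ be the sum of $\rho_i$ over the labels $i$ of its corners. Call the core \emph{good} if it has $k\geq n\eps/2$ edges and $X\leq\log^2\Lambda$. Let $\P^\bullet$ be the probability measure with weights $\tau^N/(|\mathrm{Aut}(T)|P_g(\tau))$, where $N$ is the number of edges of $T$.

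Let $t_1=\tau e^{-c\eps^2}$ with $c$ small. The coefficients of $P_g$ are those of $\tQ_g$ multiplied by an increasing sequence. So on $[t_1,\tau]$ we have $\delta\log P_g\geq\delta\log\tQ_g\geq n_g(t)\geq0.9n$, while $\delta\log u\leq1/\eps$. Therefore
\[\P^\bullet(k<n\eps/2)\leq\Big(\frac{u(\tau)}{u(t_1)}\Big)^{n\eps/2}\frac{P_g(t_1)}{P_g(\tau)}\leq e^{-c'g}.\]
Now condition on the core, with its labels up to translation. The grafted trees are then independent. Among the positive translates of the labels of the core, $X$ decreases to $0$ as the labels go up. If the true labels satisfy $X>x$, then the highest translate with $X>x$ gives positive labels to all the trees. This has conditional probability $\prod(1-\rho_i)\leq e^{-x}$. Hence $\P^\bullet(\text{bad})\leq e^{-c'g}+e^{-\log^2\Lambda}$.

Let $\P_\tau$ be the law on rooted quadrangulations of genus $g$ with weights $\tau^N/Q_g(\tau)$. It corresponds to $\P^\bullet$ biased by the number $d\geq1$ of corners labelled $1$, which is the degree of the root vertex. The bound $M_{g,1}(y)\leq Q_g\,ty/K(y)$ is an equality at $y=1$. Differentiating there, we see that the mean of $d$ under $\P_\tau$ is $O(1/w)=O(\Lambda^4)$. Thus
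\[\P_\tau(\text{bad})\leq\P_\tau(d>\Lambda^5)+\Lambda^5\,\P^\bullet(\text{bad})\lesssim1/\Lambda.\]

Finally, let $F$ count the maps of $\cA$ with a good core. We have $\|G_\cA-F\|\lesssim1/\Lambda$, so $\av F=\av{G_\cA}+o(1)$. Step~1 applies to $F$: we put the core and the tree that contains the root corner into $F_0$, and the $2k-1$ other trees give the factors $R_{i_a}$. We conclude with \eqref{eq_smooth}, \eqref{eq_LQ} and \eqref{eq_total}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_radius}}\label{sec_proof1}

Up to extraction, either $v<n^{1/3}$ or \eqref{eq_v} holds along the whole sequence.

\textbf{Case 1: $v<n^{1/3}$.} By \eqref{eq_orders}, $\Lambda e^{-2\kappa}\lesssim nz^3\lesssim v^3/n^2\to0$, so the integral tends to $0$ uniformly in $r\geq1$. If $\PR\geq1$, the vertices labelled $1$ are outside the core, where there are at most $v$ edges. So the root vertex has degree at most $2v$. At most $2v^2$ of the $2n$ edges are incident to such a vertex, hence $\P(\PR(q_{n,g})\geq1)\leq v^2/n\to0$ by invariance under rerooting.

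\textbf{Case 2: $v\geq n^{1/3}$.} Both terms in the theorem are nonincreasing in $r$. The integral tends to $1$ if $\kappa r\leq\frac14\log\Lambda$, and to $0$ if $\kappa r\geq\log\Lambda$. So it is enough to consider an arbitrary sequence $r$ with
\[\max\Big(1,\Big\lfloor\frac{\log\Lambda}{4\kappa}\Big\rfloor\Big)\leq r\leq\Big\lceil\frac{\log\Lambda}\kappa\Big\rceil.\]
Then $\kappa r\asymp\log\Lambda$, so $z^r\to0$ and $z(t)^r$ is flat. Write $y_r=y_\infty e^{-\lambda_r/L}$, that is,
\[\lambda_r(t)=L\log\Big(1+\frac{w(t)\rho_r(t)}{1-w(t)}\Big).\]
The functions $\lambda_r$ and $y_r(y_r-1)$ are flat, and at $\tau$ they satisfy
\begin{equation}\label{eq_lambda}
\lambda_r\sim\sqrt{\Lambda/2}\;e^{-\kappa r},\qquad y_r(y_r-1)\sim2n/L^2.
\end{equation}

For $\lambda>0$, let
\[\Phi(\lambda)=\frac{2n}{L^2}\av{E_{g,1}(Y(\lambda))},\qquad\Psi(\lambda)=\lambda\int_0^\infty e^{-\lambda x-x^2/2}dx=\int_0^\infty e^{-x-x^2/(2\lambda^2)}dx.\]
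The function $\Phi$ is nonnegative and nonincreasing, and $\Psi$ increases continuously from $0$ to $1$. By \eqref{eq_Tutte}, \eqref{eq_coeff} and Proposition~\ref{prop_gauss}, $\Phi(\lambda)\to1-\Psi(\lambda)$ for fixed $\lambda$.

Since $\lambda_r$ is flat, $|e^{-\lambda_r(t)x}-e^{-\lambda_r(\tau)x}|\lesssim\Lambda^{-0.4}$ on the arc, uniformly in $x\geq0$. Moreover $\|E_{g,1}(y_\infty)\|\leq L^2/(2n)$ by Lemma~\ref{lem_apriori}. Proposition~\ref{prop_exact} and \eqref{eq_Tutte} give $G_r=Q_g-y_r(y_r-1)E_{g,1}(y_r)$, hence by \eqref{eq_rules}
\[0\leq\av{G_r}=1-(1+o(1))\Phi(\lambda_r(\tau))+o(1).\]
Along any subsequence where $\lambda_r(\tau)$ converges in $[0,\infty]$, this and the monotonicity of $\Phi$ give $\av{G_r}=\Psi(\lambda_r(\tau))+o(1)$. By Lemmas~\ref{lem_core} and~\ref{lem_transfer}, $\P(\PR(q_{n,g})\geq r)=\av{G_r}+o(1)$. The theorem follows from \eqref{eq_lambda}. \qed

\section{The topology of the ball}\label{sec_topology}

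Let $r$ be as in Theorem~\ref{thm_topology}. By Case~1 above, \eqref{eq_v} holds for $n$ large enough. Moreover $\kappa r\asymp\log\Lambda$, so $\lambda_r$ is flat and $\lambda_r(\tau)\to\lambda:=(2\mu)^{-1/2}$. We will construct maps whose ball has a prescribed topology. This only gives lower bounds, but they will add up to $1$.

\subsection{Bands}

A \emph{band} is an oriented labelled path with at least two edges, whose two ends have label $r+1$ and whose first and last inner vertices (possibly equal) have label $r$. A tree is grafted on each side of each inner vertex, and all the labels are positive. Let $V_r$ be the generating function of bands.

\begin{lem}\label{lem_band}
The series $V_r$ is flat, and $V_ry_r^2\sim2nb/L^2$ at $\tau$.
\end{lem}

\begin{proof}
With a weight $u$ per step, the paths with steps in $\{-1,0,1\}$ from $0$ to $j$ are counted by $z^{|j|+1}/(u(1-z^2))$, and those stopped at their first visit to $j$ by $z^{|j|}$. So, without the positivity constraint, bands are counted by $V(t)=tz(t)/(1-z(t)^2)=b(t)w(t)$.

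Take such an unconstrained band at random, with a weight $\tau$ per edge. Its path reaches a label at most $r/2$ with probability at most $z^r$, and it has $O((1-z^2)^{-2})$ inner vertices on average. A tree grafted at a label $i>r/2$ contains a nonpositive label with probability $\rho_i\lesssim z^{r/2}(1-z^2)^2$. Hence $V_r(\tau)\sim V(\tau)=bw$, and the equivalent follows from $wy_r^2\sim2n/L^2$. Finally, on the arc, $|V_r(t)-V_r(\tau)|\leq\varphi_0\,\delta V(\tau)\lesssim\Lambda^{-0.45}V(\tau)$.
\end{proof}

We also need Miermont's bijection \cite{Mie09}, with $m$ white sources and equal delays. For $h\geq1$, it shows that $M_{h,m}[p]$ counts by edges the well-labelled maps of genus $h$ with $m$ numbered faces, in which face $a$ has exactly $p_a$ corners labelled $1$, one of them marked.

\subsection{Proof of Theorem~\ref{thm_topology}}

Fix a chord diagram with $k\geq1$ chords and genus $h$, seen as an involution $\pi$ of $\{1,\dots,2k\}$. The permutation $i\mapsto\pi(i)+1\pmod{2k}$ has $m=k+1-2h$ cycles. We order them by their smallest elements, and we call $k_1,\dots,k_m$ their lengths.

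\textbf{The construction.} Take a labelled map counted by $M_{g-k+h,m}[p]$, add $r$ to its labels and call it $H$. In face $a$, choose $k_a$ distinct corners labelled $r+1$, the first one being the marked corner. Going around the face, number them by the successive elements of cycle $a$, starting from the smallest. In face $1$, choose one more corner labelled $r+1$, located after these. There are
\[N(p)=\binom{p_1-1}{k_1}\prod_{a=2}^m\binom{p_a-1}{k_a-1}\]
ways to do so. For each $i<\pi(i)$, attach a band from corner $i$ to corner $\pi(i)$. This splits $2k$ corners of $H$ in two. Finally, graft a bush in each of the resulting $|p|+2k$ corners labelled $r+1$. The bush in the extra corner of face $1$ has a marked corner labelled $1$, which we take as the root.

Going around the new map $T$ from the root, we enter the bands at the corners $1,2,\dots,2k$ in this order. Hence $T$ is unicellular, and its genus is $g$ by Euler's formula. Since $H$ is connected, the path of each band lies on a cycle that avoids the other bands. In particular it belongs to the core, and distinct bands lie on distinct maximal chains of vertices of degree $2$ of the core.

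The construction is injective. Indeed, the inner vertices of the bands are read on the chains that contain a label at most $r$, from the first such label to the last one. The contour of $T$ then determines $\pi$ and the numbering. After deleting the bands, $H$ is the component of labels larger than $r$ that contains their ends.

By Lemma~\ref{lem_core}, the image of $H_1(B_r)$ is spanned by $k$ loops, each crossing one band once and otherwise staying in the face. They are independent, as shown by their intersections with the cycles above. They form a one-vertex ribbon graph whose half-edges are paired by $\pi$. Therefore $\rk(B_r)=k$ and $\gen(B_r)=h$.

\textbf{The count.} The maps obtained in this way are counted by
\[G_{r,\pi}=(V_ry_r^2)^k\,\frac{K(y_r)}{ty_r}\sum_pN(p)\,M_{g-k+h,m}[p]\,y_r^{|p|}.\]
The factors in front of the sum are flat. By \eqref{eq_rules} and \eqref{eq_norm}, when we apply $\av\cdot$ we can replace them by their values at $\tau$, and replace $y_r$ by $Y(\lambda_r(\tau))$ in the sum. The polynomial $N(p)$ has degree $2k+1-m$. By Lemma~\ref{lem_band} and \eqref{eq_coeff}, the normalising constants multiply to
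\[\Big(\frac{2nb}{L^2}\Big)^k\cdot\frac\lambda{bL}\cdot L^{2k+1-m}\cdot Z_{k-h,m}=\lambda.\]
Proposition~\ref{prop_gauss} now gives
\[\av{G_{r,\pi}}\longrightarrow\lambda\int_{\mathbb R_+^m}\frac{x_1^{k_1}}{k_1!}\prod_{a=2}^m\frac{x_a^{k_a-1}}{(k_a-1)!}\,e^{-\lambda|x|-|x|^2/2}\,dx=\lambda\int_0^\infty\frac{x^{2k}}{(2k)!}e^{-\lambda x-x^2/2}\,dx.\]
There are $(2k-1)!!=(2k)!/(2^kk!)$ diagrams with $k$ chords, and the last integral is $\P(\mathbf k=k)/(2k-1)!!$.

By Lemma~\ref{lem_core}, the pair $(\rk(B_r),\gen(B_r))$ only depends on the labelled core. Summing over $\pi$, and using Lemma~\ref{lem_transfer} and the positivity of $\av\cdot$, we obtain
\[\liminf\P\big(\rk(B_r)=k,\ \gen(B_r)=h\big)\geq\P(\mathbf k=k,\ \mathbf h=h).\]
For $k=h=0$ the same bound follows from Theorem~\ref{thm_radius}. The right-hand sides add up to $1$, so they are the limits. \qed

\begin{proof}[Proof of Corollary~\ref{cor_planar}]
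Chord diagrams of genus $0$ are counted by the Catalan numbers, so $\P(\mathbf h=0\mid\mathbf k=k)=2^k/(k+1)!$. The integral in the statement is thus $\P(\mathbf h=0)$ for $\mu=\mu_r$. It is continuous in $\mu$, and it tends to $1$ as $\mu\to0$ and to $0$ as $\mu\to\infty$.

Consider a sequence $r$ such that $\mu_r\to\mu\in[0,\infty]$. If $\mu=0$ we apply Theorem~\ref{thm_radius}, and if $0<\mu<\infty$ we apply Theorem~\ref{thm_topology}. Let $\mu=\infty$. Since $\kappa$ is bounded and $\Lambda\to\infty$, for every fixed $x$ we can eventually find $1\leq r'\leq r$ with $x\leq\mu_{r'}\leq Cx$. The genus of $B_r$ is at least that of $B_{r'}$, so we conclude by Theorem~\ref{thm_topology}, letting $x\to\infty$.
\end{proof}

\end{document}
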